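\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs,cite,enumitem}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\MN}{\mathbb{M}_N}
\newcommand{\MSE}{\mathsf{MSE}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{Locating Folds in Unlimited Sampling with Hysteresis:\\
A Short Proof via a Binomial Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A modulo converter with hysteresis and folding transients can be inverted by
thresholding the $N$-th finite differences of its samples. The guarantee behind
this method is a theorem of Florescu, Krahmer and Bhandari, which recovers the sign
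of a fold and bounds the error in its location. We give a shorter proof, with the
same hypothesis and the same constants. If a fraction $\beta$ of a fold has been
completed when it is first sampled, then the $j$-th filtered value is proportional
to $(-1)^j\binom{N}{j}(N\beta-j)$. For $0\le j\le N$, thresholding can miss this
value only if $|N\beta-j|<1/2$, so it misses at most one. The theorem follows
directly from this observation. The same formula corrects a sign in the original
estimator for odd $N$ and yields an estimator whose error bound decreases
exponentially in $N$. We also derive the resulting reconstruction bounds for
bandlimited inputs.
\end{abstract}

\begin{IEEEkeywords}
Modulo sampling, hysteresis, folding transients, finite differences, thresholding.
\end{IEEEkeywords}

\section{Introduction}

Shannon's theorem recovers a bandlimited signal from its samples, provided that the
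converter can record them. A physical converter clips whatever lies outside its
range. The Unlimited Sensing Framework (USF) of Bhandari, Krahmer and Raskar
\cite{BKR17,BKR21} avoids this loss by folding the signal into the range before
sampling, and leaves it to an algorithm to undo the folds.

\subsection{Overview of Recovery by Thresholding}

Florescu, Krahmer and Bhandari \cite{FKB} added two features of real circuits to
this model. \emph{Hysteresis} keeps consecutive folds apart, and a \emph{transient}
spreads each fold over a time $\alpha$, so that a sample may land in the middle of
it. Their decoder applies a difference filter of order $N$. The filter suppresses
the smooth input and turns each fold into a burst of $N+1$ values. Their main
theorem \cite[Thm.~1]{FKB} estimates the sign and time of the fold from the part of
the burst that exceeds a threshold. Their reconstruction bounds rest on it.

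\subsection{The Case for a Different Proof}

The proof in \cite{FKB} has three stages. A first lemma finds the support of the
burst. A second lemma divides the possible positions of the sample on the transient
into four ranges, and in each range examines suitable values near the two ends of
the burst. The proof of the theorem then returns to these cases to pass from the
observed burst back to the position and sign of the fold.

We treat all values of the burst at once. Each is an affine function of the unknown
position, and the zeros of these functions are equally spaced. The threshold is low
enough that a value can be missed only within half a spacing of its zero. Hence at
most one value is missed, and a missed value itself tells us the position. One
inequality, \eqref{eq:key} below, replaces both lemmas and also gives the sign and
the error bounds. The only cases left are those named in the theorem.

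\subsection{Contributions}

In this paper, we
\begin{enumerate}[label=$\bullet$]
\item prove \cite[Thm.~1]{FKB} for every $N\ge1$, using only Pascal's rule and the
triangle inequality (Theorem~\ref{theo:main}). The estimator printed there needs a
factor $(-1)^N$, as the example in Section~\ref{sect:example} shows.
\item improve the error bound $\alpha/(4N^2)$ in that theorem to $\alpha/2^{N+1}$
by reading the center of the burst (Corollary~\ref{cor:center}).
\item deduce the reconstruction bounds of \cite[Thms.~2 and~3]{FKB} with their
original constants (Theorem~\ref{theo:mse}). Remarks~\ref{rem:margin}
and~\ref{rem:noise} record where our statements for several folds differ from the
printed ones.
\end{enumerate}
No result of \cite{FKB} is used in the proofs.

\subsection{Related Work}

The closest work is \cite{FKB}. The model, the threshold and the estimators in
Theorem~\ref{theo:main} come from there, as does the description of a sampled fold
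by one parameter $\beta$. That paper writes the burst as a combination of two
shifted difference kernels. What we add is its factorization and the count of
missed values. The binomial sum involved is classical \cite[Sec.~5.1]{GKP}. The
passage from Theorem~\ref{theo:main} to Theorem~\ref{theo:mse} follows the plan of
\cite{FKB}.

Folds were detected by filtering earlier, in \cite{Rudresh,Graf}. Locating a jump
from one intermediate value is also the idea of Harten's subcell resolution
\cite{Harten}. Thresholding with hysteresis has since been carried over to local
averages \cite{FB-avg}, time encoding \cite{FB-time}, multidimensional signals
\cite{FB-multi} and bandpass signals \cite{SFB}. Beckmann and Jeschke
\cite{BJ25,BJ26} study more general encoders and decode them by orthogonal matching
pursuit. We are not aware of an earlier proof of \cite[Thm.~1]{FKB} along the
present lines.

\subsection{Notation}

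We write $\mathsf{PW}_\Omega$ for the real square-integrable functions with
spectrum in $[-\Omega,\Omega]$, and $f_\infty$ or $\|f\|_\infty$ for the supremum
norm. We set $\binom{N}{j}=0$ unless $0\le j\le N$. For $N\ge1$, the filter $\psi_N$
is the $N$-th forward difference, aligned as in \cite[Lem.~2]{FKB}:
\begin{equation}\label{eq:filter}
\psi_N*f[k]=\Delta^Nf[k-1]=\sum_{i=0}^N(-1)^i\binom{N}{i}f[k+N-1-i].
\end{equation}
Estimates carry a tilde. The average of $(f_1[k]-f_2[k])^2$ over a given block of
$K$ consecutive indices is $\MSE(f_1,f_2)$. Numbered results of \cite{FKB} refer to
its arXiv version of November 2021.

\subsection{Organization of the Paper}

Section~\ref{sect:model} states the model and the results, and
Section~\ref{sect:example} works through an example. The proofs are collected in
Section~\ref{sect:proofs}, and Section~\ref{sect:conclusion} concludes. For the
main theorem, only Lemma~\ref{lem:burst} and the first two proofs in
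Section~\ref{sect:proofs} are needed.

\section{Modulo Samples with Hysteresis and Transients}\label{sect:model}

\subsection{The Encoder}

\begin{definition}[Generalized Modulo Encoder \cite{FKB}]\label{def:enc}
Fix $\lambda>0$, $0\le h<2\lambda$, $\alpha>0$ and a starting time $\tau_0$, and put
$\lambda_h=\lambda-h/2$. For $g\in\mathsf{PW}_\Omega$, let $\tau_1$ be the first
$t>\tau_0$ with $g(t)+\lambda\in2\lambda\Z$. Given $\tau_p$ and its sign
$s_p=\sign(g(\tau_p)-g(\tau_{p-1}))\in\{\pm1\}$, let $\tau_{p+1}$ be the first
$t>\tau_p$ with $g(t)-g(\tau_p)+hs_p\in2\lambda\Z$. The output is
\[
z(t)=g(t)-\sum_{p\ge1}s_p\,\varepsilon_0(t-\tau_p),\qquad
\varepsilon_0(t)=2\lambda_h\min\{1,\max\{0,t/\alpha\}\}.
\]
\end{definition}

As in \cite{FKB}, the sampling period satisfies $T\ge\alpha$. With a bounded noise
sequence $\eta$, we put
\[
\gamma[k]=g(kT),\qquad \gamma_\eta=\gamma+\eta,\qquad
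y_\eta[k]=z(kT)+\eta[k],\qquad n_p=\lceil\tau_p/T\rceil .
\]
The decoder sees $y_\eta$. No fold precedes $\tau_1$, which fixes the additive
constant that \cite{FKB} assumes known.

\subsection{Recovery by Thresholding}

Define the filtered data and the set of \emph{detected} indices by
\[
Y=\psi_N*y_\eta,\qquad
\MN=\Big\{k\in\Z:\ |Y[k]|\ge\frac{\lambda_h}{2N}\Big\}.
\]
The hypothesis is that the unfolded data stay below the threshold:
\begin{equation}\label{eq:hyp}
\|\psi_N*\gamma_\eta\|_\infty<\frac{\lambda_h}{2N}.
\end{equation}

\subsubsection{A Single Fold}

Suppose that there is one fold, with time $\tau$, sign $s$ and
$n=\lceil\tau/T\rceil$. Since $0\le nT-\tau<T$ and $\alpha\le T$,
\begin{equation}\label{eq:single}
y_\eta=\gamma_\eta-2\lambda_hs\,r,\qquad
r[k]=\begin{cases}0,&k<n,\\ \beta,&k=n,\\ 1,&k>n,\end{cases}\qquad
\beta=\min\Big\{1,\frac{nT-\tau}{\alpha}\Big\}\in[0,1].
\end{equation}
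Here $\gamma_\eta$ may be any real sequence satisfying \eqref{eq:hyp}. We number the
indices from the start of the burst, writing
\[
k_j=n-N+1+j,\qquad j\in\Z .
\]
The next two results are proved in Section~\ref{sect:proofs}.

\begin{lem}[Closed Form of the Burst]\label{lem:burst}
For every $j\in\Z$,
\begin{equation}\label{eq:burst}
\psi_N*r[k_j]=(-1)^j\binom{N}{j}\Big(\beta-\frac jN\Big).
\end{equation}
\end{lem}

\begin{theo}[Estimation of Folding Times {\cite[Thm.~1]{FKB}}]\label{theo:main}
Assume \eqref{eq:hyp} and \eqref{eq:single}. Then $k_m=\min\MN$ and $k_M=\max\MN$
exist, and $k_M-k_m\in\{N-1,N\}$. Define
\[
\wt n=k_M-1,\qquad \wt s=-\sign Y[k_m].
\]
Then $\wt s=s$, and the following hold.
\begin{enumerate}[label=\alph*)]
\item If $k_M-k_m=N$, let
\begin{equation}\label{eq:est}
\wt\tau=\wt nT-\alpha\wt\beta,\qquad
\wt\beta=\frac{(-1)^NY[\wt n]+2\lambda_h\wt s\,(N-1)}{2\lambda_h\wt s\,N}.
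\end{equation}
Then $\wt n=n$ and $|\wt\tau-\tau|<\alpha/(4N^2)$.
\item If $k_M-k_m=N-1$, let $\wt\tau=\wt nT$. Then exactly one of the following
occurs:
\begin{enumerate}[label=$b_{\arabic*}$)]
\item $\tau\le nT<\tau+\frac{\alpha}{2N}$, in which case $\wt n=n$ and
$|\wt\tau-\tau|<\frac{\alpha}{2N}$;
\item $nT>\tau+\alpha\big(1-\frac1{2N}\big)$, in which case $\wt n=n-1$ and
$|\wt\tau-\tau|<T-\alpha+\frac{\alpha}{2N}$.
\end{enumerate}
\end{enumerate}
\end{theo}

Formula \eqref{eq:est} solves \eqref{eq:burst} for $\beta$ at $j=N-1$. Any other
$j$ may be used instead, and the largest binomial coefficient gives the best bound.

\begin{cor}[Reading the Center of the Burst]\label{cor:center}
In case a) of Theorem~\ref{theo:main}, for $0\le j\le N$, the estimate
\[
\wt\tau^{(j)}=\wt nT-\alpha\Bigg(\frac jN
-\frac{(-1)^j\,\wt s\;Y[\wt n-N+1+j]}{2\lambda_h\binom Nj}\Bigg)
\quad\text{satisfies}\quad
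|\wt\tau^{(j)}-\tau|<\frac{\alpha}{4N\binom Nj}.
\]
For $j=\lfloor N/2\rfloor$, the error is less than $\alpha/2^{N+1}$.
\end{cor}

\subsubsection{Several Folds}

The algorithm of \cite{FKB} scans the data from left to right. Starting from
$k_M^0=-\infty$, and for as long as detected indices remain, it takes
\begin{equation}\label{eq:scan}
k_m^p=\min\{k\in\MN:k>k_M^{p-1}\},\qquad
k_M^p=\max\{k\in\MN:k\le k_m^p+N\}.
\end{equation}
It computes $\wt s_p$ and $\wt\tau_p$ from each pair as in Theorem~\ref{theo:main},
and returns
\[
\wt\gamma[k]=y_\eta[k]+\sum_p\wt s_p\,\varepsilon_0(kT-\wt\tau_p).
\]

\begin{prop}[Sequential Recovery]\label{prop:multi}
Assume \eqref{eq:hyp} and
\begin{equation}\label{eq:sep}
\tau_{p+1}-\tau_p\ge(N+1)T+\frac{\alpha}{2N}\qquad\text{for all }p\ge1.
\end{equation}
Then \eqref{eq:scan} returns one pair per fold, and the conclusions of
Theorem~\ref{theo:main} hold for each fold. If also $T\ge\alpha+\alpha/(4N^2)$, then
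$\wt\gamma$ and $\gamma_\eta$ agree except at the indices $n_p$, where they differ
by less than $\lambda_h/N$. Consequently, on a block of $K$ indices containing $P$
of the $n_p$,
\begin{equation}\label{eq:mseP}
\MSE(\wt\gamma,\gamma_\eta)\le\frac{\lambda_h^2}{N^2}\cdot\frac PK .
\end{equation}
\end{prop}

\begin{remark}\label{rem:margin}
The separation used in \cite[Lem.~4a]{FKB} lacks the term $\alpha/(2N)$, and we do
not cover that borderline range. Disjoint bursts alone do not allow
Theorem~\ref{theo:main} to be applied through \eqref{eq:scan}. Take two folds
exactly $(N+1)T$ apart, both with $\beta=1/(4N)$. By \eqref{eq:burst}, each burst
starts exactly at the threshold. An arbitrarily small perturbation can hide the
start of the first burst and reveal that of the second. The scan then gives
$k_M^1-k_m^1=N$ but $\wt n_1=n_1+1$. The extra term plays no role in
Theorem~\ref{theo:main}, and it holds automatically in Theorem~\ref{theo:mse}.
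\end{remark}

\subsubsection{Reconstruction of Bandlimited Inputs}

Put
\[
h^*=\min\{h,2\lambda-h\},\qquad \rho=\frac{h^*}{T\Omega g_\infty}.
\]
We assume $g_\infty\ge\lambda$, since otherwise the encoder never folds.

\begin{theo}[Reconstruction Error {\cite[Thms.~2 and~3]{FKB}}]\label{theo:mse}
Let $T\ge2\alpha$ and $K\ge\rho$.
\begin{enumerate}[label=\alph*)]
\item Noiseless case. If $\eta_\infty=0$, $\rho\ge8\eu$ and
$N=\lfloor\rho/(4\eu)-1\rfloor$, then
\[
\MSE(\wt\gamma,\gamma)\le2(16\eu\lambda_h)^2\rho^{-3}.
\]
\item Noisy case. Let $0<\eta_\infty\le\lambda_h/8$, and let $\phi\ge1$ solve
$\phi\,2^{\phi+2}=\lambda_h/\eta_\infty$. If $\rho\ge16\eu$ and
$N=\lfloor\min\{\rho/(8\eu)-1,\phi\}\rfloor$, then
\[
\MSE(\wt\gamma,\gamma_\eta)\le
\max\big\{2(32\eu\lambda_h)^2\rho^{-3},\ 8\lambda_h^2\phi^{-2}\rho^{-1}\big\}.
\]
\end{enumerate}
\end{theo}

\begin{remark}\label{rem:noise}
As $\rho^{-1}$ is proportional to $T$, these are the bounds $CT^3$ and
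$\max\{CT^3,C_\eta T\}$ of \cite{FKB}. The noisy bound is printed there with
$\gamma$ in place of $\gamma_\eta$. It must be read as above, because $\wt\gamma$
retains the noise at every index other than the $n_p$. The triangle inequality
gives
$\MSE(\wt\gamma,\gamma)^{1/2}\le\eta_\infty+\MSE(\wt\gamma,\gamma_\eta)^{1/2}$.
\end{remark}

\section{A Numerical Example}\label{sect:example}

Take $N=3$, $2\lambda_h=3$, $s=1$ and $\psi_3*\gamma_\eta=0$, so that the threshold
is $1/4$. Table~\ref{tab:burst} lists the third differences of the sequence
$(\dots,0,0,-3\beta,-3,-3,\dots)$. As $\beta$ grows, a single zero travels through
the burst. It changes $k_m$ or $k_M$ only when it is at an end.

\begin{table}[h]
\centering
\caption{The burst for $N=3$.}\label{tab:burst}
\begin{tabular}{@{}cccccc@{}}
\toprule
$\beta$ & $Y[n-2]$ & $Y[n-1]$ & $Y[n]$ & $Y[n+1]$ & Case\\
\midrule
$0$   & $0$  & $-3$ & $6$  & $-3$ & $b_1$)\\
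$1/3$ & $-1$ & $0$  & $3$  & $-2$ & a)\\
$2/3$ & $-2$ & $3$  & $0$  & $-1$ & a)\\
$1$   & $-3$ & $6$  & $-3$ & $0$  & $b_2$)\\
\bottomrule
\end{tabular}
\end{table}

For $\beta=1/3$, formula \eqref{eq:est} returns $\wt\beta=(-3+6)/9=1/3$. Without the
factor $(-1)^N$, as printed in \cite{FKB}, it would return $(3+6)/9=1$. The error
would then be $2\alpha/3$, against the bound $\alpha/36$. For even $N$ the two
formulas coincide.

\section{Proofs}\label{sect:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:burst}]
At $k=k_j$, the $i$-th term of \eqref{eq:filter} involves $r[n+j-i]$, which is $1$
for $i<j$, $\beta$ for $i=j$, and $0$ for $i>j$. By Pascal's rule the terms with
$i<j$ telescope, and
\[
\psi_N*r[k_j]=(-1)^j\binom Nj\beta+\sum_{i<j}(-1)^i\binom Ni
=(-1)^j\left[\binom Nj\beta-\binom{N-1}{j-1}\right].
\]
Finally, $\binom{N-1}{j-1}=\frac jN\binom Nj$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
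Rescale the data as $u_j=-(-1)^js\,\frac{N}{2\lambda_h}\,Y[k_j]$, so that $k_j$ is
detected exactly when $|u_j|\ge\frac14$. By \eqref{eq:hyp}, \eqref{eq:single} and
\eqref{eq:burst},
\begin{equation}\label{eq:key}
\boxed{\ \Big|u_j-\binom Nj(N\beta-j)\Big|<\frac14\qquad\text{for all }j\in\Z.\ }
\end{equation}
This has two consequences.
\begin{enumerate}[label=(\roman*)]
\item If $k_j$ is detected, then $\binom Nj(N\beta-j)$ is nonzero and has the sign
of $u_j$. In particular, $0\le j\le N$.
\item If $0\le j\le N$ and $k_j$ is missed, then $|N\beta-j|<\frac12$. At most one
integer $j$ satisfies this.
\end{enumerate}
So $\MN$ is $\{k_0,\dots,k_N\}$ with at most one point removed. Thus $k_M-k_m=N$,
unless an endpoint is missed, in which case $k_M-k_m=N-1$.

\emph{The sign.} Write $k_m=k_j$. Either $j=0$, or $j=1$ and $N\beta<\frac12$ by
(ii). Either way $(-1)^j(N\beta-j)\ge0$. By (i), $(-1)^ju_j>0$, which says that
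$-sY[k_m]>0$. Hence $\wt s=s$.

\emph{Case a).} Here $k_N=n+1$ is detected, so $\wt n=n$, and $\beta\ne1$ by (i).
Therefore $\tau=nT-\alpha\beta$. Since $n=k_{N-1}$, formula \eqref{eq:est} reads
$\wt\beta=u_{N-1}/N^2+(N-1)/N$. Dividing \eqref{eq:key} at $j=N-1$ by $N^2$ gives
$|\wt\beta-\beta|<1/(4N^2)$, as required.

\emph{Case b).} If $k_0$ is missed, then $\wt n=n$, and (ii) gives
$\beta<\frac1{2N}$. That is, $0\le nT-\tau<\frac\alpha{2N}$, which is $b_1$). If
$k_N$ is missed, then $\wt n=n-1$, and (ii) gives $\beta>1-\frac1{2N}$. That is,
$\alpha-\frac\alpha{2N}<nT-\tau<T$, which is $b_2$) because
$\tau-\wt\tau=T-(nT-\tau)$. The two ranges of $nT-\tau$ are disjoint.
\end{proof}

This completes the proof of the main theorem. The remaining proofs concern its
consequences.

\begin{proof}[Proof of Corollary~\ref{cor:center}]
In case a), $\tau=nT-\alpha\beta$ and
$\wt\tau^{(j)}=nT-\alpha\big(j/N+u_j/(N\binom Nj)\big)$. Divide \eqref{eq:key} by
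$N\binom Nj$. For the last claim, use
$\binom{N}{\lfloor N/2\rfloor}\ge2^N/(N+1)\ge2^{N-1}/N$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:multi}]
By \eqref{eq:sep}, $n_{p+1}\ge n_p+N+1$, so the windows
$W_p=\{n_p-N+1,\dots,n_p+1\}$ are disjoint. By Lemma~\ref{lem:burst}, fold $p$
contributes to $Y$ only on $W_p$. Hence nothing is detected outside the windows, and
on $W_p$ the data $Y$ are the same as if fold $p$ were alone.

Suppose that the scan has passed the detections in the earlier windows and no
others. Then $k_m^p$ is the first detection in $W_p$. If it is the left endpoint,
the search for $k_M^p$ stops at the right endpoint. Otherwise we are in case $b_1$),
and the search stops at $n_p+2$. In that case $n_pT<\tau_p+\alpha/(2N)$, so
\eqref{eq:sep} gives $\tau_{p+1}>(n_p+N+1)T$, and $W_{p+1}$ starts at $n_p+3$ or
later. Either way $k_M^p$ is the last detection in $W_p$. The first claim follows by
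induction.

For the second claim, fix a fold and drop the index $p$. We have
\[
(n-1)T\le\wt\tau\le(n+1)T-\alpha .
\]
In case b) this holds because $\wt\tau\in\{(n-1)T,nT\}$. In case a) it holds because
$nT-\alpha<\tau\le nT$ and $|\wt\tau-\tau|<\alpha/(4N^2)\le T-\alpha$. Thus
$\varepsilon_0(kT-\wt\tau)/(2\lambda_h)=r[k]$ for all $k\ne n$. At $k=n$, the left
side is $\wt\beta$ clipped to $[0,1]$ in case a), $0$ in case $b_1$), and $1$ in
case $b_2$). Each of these differs from $\beta$ by less than $1/(2N)$. Multiplying
by $2\lambda_h$ and summing over the folds proves the claim, and \eqref{eq:mseP}
follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:mse}]
We use Bernstein's inequality: $\|g^{(\ell)}\|_\infty\le\Omega^\ell g_\infty$ for
$g\in\mathsf{PW}_\Omega$ and $\ell\ge1$ \cite[Ch.~11]{Boas}. In both parts, $N\ge1$
and $\rho\ge4\eu(N+1)$.

By Definition~\ref{def:enc}, $|g(\tau_{p+1})-g(\tau_p)|\ge h^*$. Hence
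$\tau_{p+1}-\tau_p\ge\rho T\ge(N+2)T$, which gives \eqref{eq:sep}. It also gives
$P\le K/\rho+1\le2K/\rho$.

Next, $h^*\le\lambda\le g_\infty$ implies $T\Omega\le1/\rho\le1$. Since
$\Delta^N\gamma[k]$ is the integral of $g^{(N)}(kT+t_1+\dots+t_N)$ over $[0,T]^N$,
and $h^*\le2\lambda_h$,
\[
\|\psi_N*\gamma\|_\infty\le(T\Omega)^Ng_\infty\le T\Omega g_\infty
=\frac{h^*}{\rho}<\frac{\lambda_h}{4N}.
\]
In part b), $N\le\phi$ gives
$\|\psi_N*\eta\|_\infty\le2^N\eta_\infty\le\lambda_h/(4N)$. So \eqref{eq:hyp} holds
in both parts. As $T\ge2\alpha$, Proposition~\ref{prop:multi} yields
\[
\MSE(\wt\gamma,\gamma_\eta)\le\frac{2\lambda_h^2}{N^2\rho}.
\]
Finally, $x-1\ge x/2$ for $x\ge2$, and $\lfloor x\rfloor\ge x/2$ for $x\ge1$. Hence
$N\ge\rho/(16\eu)$ in part a) and $N\ge\min\{\rho/(32\eu),\phi/2\}$ in part b).
Substituting these gives the two bounds.
\end{proof}

\section{Conclusion}\label{sect:conclusion}

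The $N+1$ filtered values of a fold compare the single number $N\beta$ with the
integers $0,\dots,N$. Thresholding can miss only the value that belongs to the
nearest integer. This fact accounts for the three cases of the folding time theorem,
and solving one of the comparisons for $\beta$ gives its fine estimate.

\subsection{Future Work}

\begin{enumerate}
\item When $\alpha>T$, several samples can lie on one transient. It would be useful
to know whether the number of missed values can still be bounded by a similar count.
\item The algorithm of \cite{FKB} for low sampling rates allows the bursts to
overlap. The closed form \eqref{eq:burst} may help in analyzing how errors propagate
there.
\end{enumerate}

\end{document}
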